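\documentclass[12pt, oneside]{amsart}

\usepackage{geometry}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Algebraically closed fields with rational functions]{Model theory of algebraically closed fields with rational functions}
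\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45; Secondary 03C60}

\begin{abstract}
Let $K$ be an algebraically closed field of any characteristic, and let $\mathcal P$ be a collection of rational functions over $K$, not all unary. We show that $(K;\mathcal P)$ defines $+$ and $\times$, unless one M\"obius transformation makes all members of $\mathcal P$ affine for the additive group, or all affine for the multiplicative group. This extends a theorem of Castle and Tran on complex polynomials. It follows from a classification of the reducts of an irreducible curve that define a binary function.

We then address their prediction about arbitrary reducts in characteristic zero. Every locally modular reduct is generated by one-dimensional sets, together with at most one pullback of a standard structure along a rational function. The corresponding statement for non-locally modular reducts is false, even if relations of any fixed arity are also allowed.
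\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and results}
Which rational functions remember the field they come from? Over $\CC$, both $+$ and $\times$ turn out to be first-order definable from the graph of $x+1/y$. They are not both definable from $xy/(x+y)$, or from $(x+y)/(1-xy)$: a change of coordinate on the projective line turns the first of these into addition and the second into multiplication. Castle and Tran \cite{CT} answered the question for complex polynomials. We answer it for rational functions in every characteristic, and then study how much of the answer survives for arbitrary relations.

Let $K$ be an algebraically closed field. A \textbf{reduct} of $K$ is a structure on $K$ whose definable sets are all constructible. It is \textbf{full} if it defines every constructible set. Two structures are \textbf{definably equivalent} if they have the same definable sets, with parameters. The general problem is to classify reducts up to definable equivalence.

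We view a rational function $P$ as a partial function, defined where its reduced denominator does not vanish. For a M\"obius transformation $\mu$, put $P^\mu(x_1,\dots,x_n)=\mu P(\mu^{-1}x_1,\dots,\mu^{-1}x_n)$. If $f$ is a non-constant rational function of one variable and $\sN$ is a structure on a cofinite subset of $\PP^1$, the \textbf{pullback} $f^*\sN$ is the structure on $K$ whose basic relations are the coordinatewise $f$-preimages of the $\sN$-definable sets.

\begin{theorem}\label{T:rational}
Let $\mathcal P$ be a collection of rational functions over an algebraically closed field $K$, and let $\sM=(K;\mathcal P)$. Exactly one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item Each $P\in\mathcal P$ depends on at most one variable.
\item {\rm (i)} fails, and there is a M\"obius transformation $\mu$ such that, for every non-constant $P\in\mathcal P$, we have $P^\mu=c+\sum\varphi_i(x_i)$ with the $\varphi_i$ additive polynomials.
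\item {\rm (i)} fails, and there is a M\"obius transformation $\mu$ such that, for every non-constant $P\in\mathcal P$, we have $P^\mu=c\prod x_i^{n_i}$ with the $n_i$ integers.
\item $\sM$ defines $+$ and $\times$.
\end{enumerate}
In case {\rm (i)}, $\sM$ is trivial. In case {\rm (ii)}, it is definably equivalent to $\mu^*(K;+,R)$, where $R$ is the ring of endomorphisms generated by all the $\varphi_i$. In case {\rm (iii)}, it is definably equivalent to $\mu^*(K^\times;\times)$.
\end{theorem}

In characteristic zero the $\varphi_i$ are scalars, and $(K;+,R)$ is definably equivalent to the vector space over the field they generate. In positive characteristic, Proposition \ref{P:zigzag} says when two rings give the same structure.

Theorem \ref{T:rational} comes from a result in which the language is arbitrary and $K$ is replaced by any irreducible curve. The structures $\sM(A,B)$ below are given explicitly in Definition \ref{D:AB}.

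\begin{theorem}\label{T:binary}
Let $\sM$ be a reduct of an irreducible curve $X$ over $K$ which defines a binary function generically depending on both variables. Suppose $\sM$ is not full. Then $\sM$ defines the law of a connected algebraic group $G$ on a cofinite subset of $X$, and every generically non-constant definable function $G^n\to G$ is generically affine. Moreover, up to definable equivalence, one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $G$ is divisible, and $\sM=(G;+,R)$ for a ring $R$ of endomorphisms.
\item $\operatorname{char}K>0$, $G=\Ga$, and $\sM$ is generated by $+$ and a collection of closed subgroups of powers of $G$.
\item $\operatorname{char}K>0$, $G=\Ga$, and $\sM=\sM(A,B)$ for a non-zero finite subgroup $A\leq\Ga$ and a connected closed subgroup $B<\Ga^r$, where $r=\dim_{\FF_p}A$.
\end{enumerate}
In particular, in characteristic zero, a non-locally modular reduct of $X$ with such a binary function is full.
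\end{theorem}

The study of these reducts began with Martin \cite{Martin}. Marker and Pillay \cite{MP} classified the reducts of $\CC$ that contain $+$, and found a non-locally modular, non-full expansion of $+$ in positive characteristic. Castle and Hasson \cite{CH} characterized fullness by very ampleness, and classified the reducts that contain a given divisible group law. The main point of Theorem \ref{T:binary} is that no group law is assumed.

The closest earlier work is \cite{CT}. Its main theorem is Theorem \ref{T:rational} for polynomials over $\CC$, and its closing remark anticipates a version for rational functions. It also proves that a non-locally modular reduct of a curve is full if it defines a binary function \emph{and} a non-injective unary function. Its authors expect the second hypothesis to be unnecessary in characteristic zero. Theorem \ref{T:binary} confirms this for irreducible curves, and lists the exceptions in positive characteristic.

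Without a binary function the picture changes. Castle and Tran predict that every reduct of $\CC$ is determined by a unary function $f$, an image under $f$ taken from a short list, and some trivial noise coming from binary relations. We read this as saying that the reduct is generated by a pullback $f^*\sN$ and the noise. Binary relations are too restrictive even for trivial reducts (Remark \ref{R:ternary}). So we allow as noise all \textbf{curves}, meaning constructible sets of dimension at most one in any number of variables. These generate exactly the trivial reducts.

Suppose $\operatorname{char}K=0$. Let $G$ be a connected one-dimensional algebraic group, $R$ a ring of endomorphisms of $G$, and $\Gamma\leq R^\times$ a finite group such that the curve $G/\Gamma$ is rational. We call the structure induced on $G/\Gamma$ by $(G;+,R)$ \textbf{standard}, and we view it on a cofinite subset of $\PP^1$. The possible quotient maps are:
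\begin{itemize}
\item $x^n$ on $\Ga$;
\item $x$ and $x+1/x$ on $\Gm$;
\item the quotient of an elliptic curve by a group of automorphisms of order $2$, $3$, $4$ or $6$.
\end{itemize}
Loveys \cite{Loveys} classified the non-trivial locally modular reducts of $\CC$ up to finite covers. The new content of the next theorem is the description of the covers.

\begin{theorem}\label{T:locmod}
Suppose $\operatorname{char}K=0$. Up to definable equivalence, the locally modular reducts of $K$ are exactly the following.
\begin{enumerate}[{\rm (1)}]
\item The structures $(K;\mathcal C)$, where $\mathcal C$ is a collection of curves. These are the trivial reducts.
\item The expansions of $f^*\sN$ by a collection $\mathcal C$ of curves, where $\sN$ is standard, $f$ is a non-constant rational function, and $f(C)$ is $\sN$-definable for every $C\in\mathcal C$.
\end{enumerate}
\end{theorem}

So the amended prediction holds for locally modular reducts. In the remaining case it fails.

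\begin{theorem}\label{T:arity}
Suppose $\operatorname{char}K=0$. For every $n$ there is a non-locally modular reduct of $K$ that is not generated by its definable curves together with its definable relations of arity at most $n$.
\end{theorem}

Every pullback of $(K;+,\times)$ is generated by ternary relations. Hence for $n\geq3$ these reducts are not generated by a pullback of the field and curves. The same argument rules out any list of structures whose languages have bounded arity. We do not classify the non-locally modular reducts that have no binary function, and we do not decide when two collections of curves are interdefinable.

\subsection{Outline of proofs and organization of the paper}
After the preliminaries in Section 2, we follow the three cases of the Zilber trichotomy. Section 3 treats trivial reducts.

Section 4 proves Theorem \ref{T:locmod}. A non-trivial locally modular reduct is a finite cover of a standard structure. We show that the automorphisms of the cover act independently on pairwise independent fibers. A failure of independence would give a functional equation with values in a vector space over a finite field. Taking differences turns a solution into a polynomial map on a divisible group, and such a map is constant.

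Sections 5 and 6 prove Theorem \ref{T:binary}. Given a binary function $P$, we show that infinitely many of the maps $P(\cdot,b)$ are right factors of a single map. These maps then differ by automorphisms of $X$, which generate the group. In the locally modular case the common map is found by counting dimensions; this replaces the arithmetic combinatorics of \cite{CT}. In the other case we use two ideas from \cite[Section 7]{CT}: a cover of minimal degree, which is credited there to Hrushovski, and the iteration of a map until it fixes a fiber.

Section 7 proves Theorem \ref{T:arity}. Over a field, functional equations like those of Section 4 can have non-constant solutions, and we build them from valuations. Section 8 assembles the proofs.

\subsection{Notation and convention}
Throughout, $p=\operatorname{char}K$, and $X$ is a smooth projective irreducible curve over $K$. A \textbf{reduct of $X$} is a structure on a cofinite subset of $X(K)$ whose definable sets are constructible. It is strongly minimal, and the Morley rank of a definable set is its Zariski dimension. Adjoining finitely many named points is harmless, so we take the universe to be $X(K)$. A reduct of $K$ is thus a reduct of $\PP^1$.

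\textbf{Definable} means definable with parameters in $\sM^{\mathrm{eq}}$, where $\sM$ is the reduct. Groups are written additively. A map $G^n\to G$ is \textbf{affine} if it has the form $c+\sum\varphi_i(x_i)$, where the \textbf{coefficients} $\varphi_i$ are constructible endomorphisms.

\section{Preliminaries}

\subsection{Some model theory}
Fix an algebraically closed field $\KK\supseteq K$ of larger cardinality. A reduct $\sM$ has a saturated elementary extension $\sM^*$ with universe $X(\KK)$. We write $N^*$ for the points in $\sM^*$ of a definable set $N$.

We name all points of $X(K)$. So types are taken over the model $\sM$ and are stationary, and $\Aut(\sM^*)$ fixes $X(K)$ pointwise. This group contains $\Aut(\KK/K)$. The following facts are standard; see \cite{Pillay} and \cite[Appendix]{ChHr}.

\begin{fact}\label{F:basic}
Let $N$ be a strongly minimal set definable in $\sM$.
\begin{enumerate}[{\rm (1)}]
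\item A reduct of $\sM$ is definably equivalent to $\sM$ if and only if the two saturated extensions have the same automorphisms.
\item A permutation of $N^*$ preserving all definable subsets of powers of $N$ extends to an automorphism of $\sM^*$. Tuples with the same type over $N^*$ are conjugate by an automorphism fixing $N^*$ pointwise.
\item If $c\in\acl(N^*)$ is a finite tuple, there is a finite tuple $e$ from $N^*\cap\acl(c)$ with $\tp(c/e)\vdash\tp(c/N^*)$.
\end{enumerate}
\end{fact}

Part (1) follows from saturation and part (2) from stable embeddedness. Part (3) combines stable embeddedness with weak elimination of imaginaries in $N$.

\subsection{The Zilber trichotomy}
The structure $\sM$ is \textbf{trivial} if each point of $\sM^*$ that is algebraic over a non-empty set of points is algebraic over one of them. It is \textbf{locally modular} if it has no definable two-dimensional family of plane curves with pairwise finite intersections. Modules are locally modular, and local modularity passes to reducts. Both properties are invariant under definable finite correspondences.

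\begin{fact}[\cite{Hr}, \cite{HP}]\label{F:HP}
Suppose $\sM$ is locally modular. If it is non-trivial, then $X$ is in definable finite correspondence with a definable strongly minimal abelian group.

For any definable group $G$, every definable subset of $G^n$ is a finite Boolean combination of cosets of definable subgroups. Every complete type in $G^n$ over $\sM$ is the generic type of a coset of a connected definable subgroup.
\end{fact}

\begin{fact}[\cite{HS}; see also \cite{Rab}, \cite{Castle}, \cite{CHY}]\label{F:field}
A non-locally modular reduct of $X$ interprets a field that is $K$-definably isomorphic to $K$.
\end{fact}

Every definable group is $K$-definably isomorphic to an algebraic group \cite{vdD}. We record a well-known consequence of Fact \ref{F:HP}.

\begin{lemma}\label{L:module}
Suppose $\sM$ is locally modular and $G$ is a definable divisible group of dimension one. Let $R$ be its ring of definable endomorphisms. Then the structure induced on $G$ is $(G;+,R)$, and the irreducible components of definable curves in $G^n$ are definable.
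\end{lemma}
\begin{proof}
Let $W\leq G^n$ be definable, and let its Zariski identity component $W^0$ have index $m$. Then $W^0=mW$ is definable. Some coordinate projection $W^0\to G^r$ is surjective with finite kernel, say of order $m'$. Sending $x\in G^r$ to $m'$ times any preimage gives a definable surjective homomorphism $G^r\to W^0$. So $W^0$ is the image of a matrix over $R$. Both claims now follow from Fact \ref{F:HP}.
\end{proof}

\subsection{Maps between curves}
A constructible function $X^n\to X$ agrees on a dense open set with a \textbf{$p$-rational map}. By this we mean a rational map followed, if $p>0$, by an inverse power of Frobenius. We call it \textbf{regular} at a point if the rational map is, and \textbf{definable} if it agrees with a definable function on a dense open set.

For $n=1$ such a map is regular everywhere, and we call it a \textbf{$p$-morphism}. Giving Frobenius degree $p$ makes degree multiplicative on $p$-morphisms. A bijective $p$-morphism $X\to X$ of degree one is an automorphism of $X$.

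\section{Trivial Reducts}

The following is known; compare \cite{Las}. We include the short proof.

\begin{proposition}\label{P:trivial}
A reduct $\sM$ of $X$ is trivial if and only if it is generated by curves.
\end{proposition}
\begin{proof}
Suppose $\sM$ is trivial. The coordinates of a tuple that lie outside $X(K)$ split into classes under interalgebraicity, and these classes are independent. By stationarity, the type of the tuple is determined by its coordinates in $X(K)$, this partition, and the types of the classes. All of these are determined by the definable curves that contain subtuples. Now apply Fact \ref{F:basic}(1).

Conversely, suppose $\sM$ is generated by curves. Partition $X(\KK)\setminus X(K)$ into \emph{field classes} by interalgebraicity over $K$ in the field $\KK$. The non-constant coordinates of a point of a curve lie in one field class. So a permutation is an automorphism of $\sM^*$ if it fixes $X(K)$ and carries each field class onto a field class by a $K$-isomorphism of fields.

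Let $y\in\acl(x_1,\dots,x_n)\setminus X(K)$, where the $x_i$ are independent generics. We may assume they are independent in the field. By moving the field class of $y$, we see that it must contain some $x_i$, say $x_1$. By moving the other classes, we get $y\in\acl(x_1,x_2',\dots,x_n')$ with $x_2',\dots,x_n'$ independent from $x_1,\dots,x_n$. Hence $y\in\acl(x_1)$.
\end{proof}

\begin{remark}\label{R:ternary}
In characteristic zero, consider the curve
\[\rho=\{(x,y,z):y^2(1+x^2)=-1,\ xyz=1\}.\]
The map $t\mapsto-1/(1+t)$ has order three and cycles $x^2,y^2,z^2$. So for a generic point $(x,y,z)$ of $\rho$, changing the signs in two of the pairs $\pm x,\pm y,\pm z$, and fixing everything else, is an automorphism of $(\KK;\rho)$. The transposition of $x$ and $-x$ agrees with an automorphism on any two points, but it does not preserve $\rho$. Thus $(K;\rho)$ is not generated by its binary relations.
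\end{remark}

\section{Non-trivial Locally Modular Reducts}

In this section $p=0$ and $X=\PP^1$. Genericity and independence refer to the reduct. Until Proposition \ref{P:converse}, $\sM$ is non-trivial and locally modular. We first recover the list of \cite{Loveys} in the form we need.

\begin{lemma}\label{L:quotient}
There are a definable divisible group $G$ of dimension one, a finite group $\Gamma$ of definable automorphisms of $G$, and a definable non-constant rational map $f$ from $X$ to $G/\Gamma$. The structure induced on $G/\Gamma$ is standard.
\end{lemma}
\begin{proof}
By Fact \ref{F:HP}, a generic $x$ is interalgebraic with a generic element of a definable strongly minimal group. Let $\bar g$ enumerate the conjugates of that element over $x$. Then $\bar g$ is generic in a coset of a strongly minimal group $G_1$. The coordinate permutations that preserve $\tp(\bar g)$ form a finite group $\Gamma_1$, acting on this coset by definable affine maps. The $\Gamma_1$-orbit of $\bar g$ is definable over $x$, and $x$ is algebraic over it.

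Identify the coset with $G_1$. Let $G$ be the quotient of $G_1$ by the translations in $\Gamma_1$, and let $\Gamma$ be the group induced on $G$. Since $p=0$, the group $G$ has unbounded exponent. It is strongly minimal, so it is divisible, and hence it is a connected algebraic group.

The group $\Gamma$ contains no non-zero translation. So it embeds in the units of the endomorphism ring of $G$, which is a commutative domain, and therefore it is cyclic. A generator $x\mapsto\zeta x+c$ with $\zeta\neq1$ has a fixed point, and we move the origin there.

The orbit of $\bar g$ now gives $f$. Since $X$ is rational, so is $G/\Gamma$. The last claim follows from Lemma \ref{L:module}.
\end{proof}

Let $N$ be $G/\Gamma$ with its missing points adjoined, so that $f:X\to N$ is surjective. Let $H$ be the group of automorphisms of $\sM^*$ that fix $N^*$ pointwise. It is normal in $\Aut(\sM^*)$, and it contains every automorphism fixing $G^*$ pointwise.

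A \textbf{block} is a finite non-empty union of fibers of $f$ whose points are generic and pairwise interalgebraic. We also view a block $c$ as a tuple, and we write $H_c$ for the permutation group that $H$ induces on it.

\begin{lemma}\label{L:two}
If $c$ and $d$ are independent blocks, then $H\to H_c\times H_d$ is surjective.
\end{lemma}
\begin{proof}
Let $r$ be the number of conjugates of $c$ over $N^*d$. Choose a formula $\phi(z,e,d)$, with $e$ from $N^*$, whose solutions are these conjugates. The pair $(c,d)$ then satisfies the following formula: for some $e$ from $N$, the formula $\phi(z,e,d)$ has exactly $r$ solutions, and $c$ is one of them.

Since $d$ is independent from $c$ over the model $\sM$, this remains true with $d$ replaced by a tuple from $\sM$. So the $H$-orbit of $c$ has at most $r$ elements. By Fact \ref{F:basic}(2), the pointwise stabilizer of $d$ in $H$ is transitive on that orbit. It therefore induces all of $H_c$.
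\end{proof}

Write $\Delta_h\alpha(x)=\alpha(x+h)-\alpha(x)$.

\begin{lemma}\label{L:poly}
Let $W$ be a definable strongly minimal divisible group, and let $\ell$ be a prime. Let $\alpha$ be any function from the generics of $W^*$ to an $\FF_\ell$-vector space. Suppose that $\Delta_{h_1}\cdots\Delta_{h_m}\alpha(x)=0$ whenever $x,h_1,\dots,h_m$ are independent generics. Then $\alpha$ is constant.
\end{lemma}
\begin{proof}
For $m=1$, the function $\alpha$ agrees at any two independent generics, and hence at any two generics.

Let $m\geq2$. Fix independent generics $h_1,\dots,h_{m-2}$, work over them, and put $\beta=\Delta_{h_1}\cdots\Delta_{h_{m-2}}\alpha$. For generic $h$, the hypothesis shows as above that $\Delta_h\beta(x)$ has the same value at all $x$ generic over $h$. For such $x$,
\[\Delta_{\ell h}\beta(x)=\sum_{j=0}^{\ell-1}\Delta_h\beta(x+jh)=0.\]
Every generic has the form $\ell h$ with $h$ interalgebraic with it. So the hypothesis holds for $m-1$, and we conclude by induction.
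\end{proof}

The next lemma is the heart of the section. It assumes only pairwise independence.

\begin{lemma}\label{L:many}
If $c_1,\dots,c_n$ are pairwise independent blocks, then $H\to\prod H_{c_i}$ is surjective.
\end{lemma}
\begin{proof}
Take a counterexample with $n$ minimal, and let $\Pi$ be the image of $H$. By Lemma \ref{L:two}, $n\geq3$.

\emph{Step 1: a relation among characters.} By minimality, $\Pi$ surjects onto each product of $n-1$ factors. So for $a,b\in H_{c_1}$ it contains elements $(a,*,1,1,\dots,1)$ and $(b,1,*,1,\dots,1)$, and hence their commutator $([a,b],1,\dots,1)$. The same holds in every coordinate. Thus $\Pi$ contains the commutator subgroup of $\prod H_{c_i}$.

Since $\Pi$ is proper, there are a prime $\ell$ and elements $\chi_i$ of $\widehat H=\Hom(H,\FF_\ell)$ such that $\chi_i$ factors through $H_{c_i}$ and
\[\chi_1+\dots+\chi_n=0,\]
with not all $\chi_i$ zero. We may assume $\chi_1\neq0$.

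\emph{Step 2: a functional equation.} The group $\Aut(\sM^*)$ acts on $\widehat H$ by conjugation. The subgroup $H$ acts trivially, and every automorphism fixing $c_i$ pointwise fixes $\chi_i$.

By Fact \ref{F:basic}(3), choose a tuple $g_i$ from $G^*\cap\acl(c_i)$ with $\tp(c_i/g_i)\vdash\tp(c_i/G^*)$. Then $g_i$ is interalgebraic with $c_i$. If $\sigma$ fixes $g_i$, there is $\eta\in H$ such that $\eta\sigma$ fixes $c_i$ pointwise. Hence $\sigma$ fixes $\chi_i$.

By Fact \ref{F:HP}, after translating by a point of $\sM$, we may assume that $(g_1,\dots,g_n)$ is generic in a connected definable group $W$. Let $\pi_i:W\to W_i$ be the projection onto the group in which $g_i$ is generic. Each $W_i$ is strongly minimal and divisible. By the previous paragraph, the rule $\alpha_i(\sigma g_i)=\sigma\chi_i$ gives a well-defined $\Aut(\sM^*)$-equivariant function from the generics of $W_i^*$ to $\widehat H$. Moreover,
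\begin{equation}\label{E:fe}
\alpha_1(\pi_1w)+\dots+\alpha_n(\pi_nw)=0\qquad\text{for every generic }w\in W^*.
\end{equation}

\emph{Step 3: taking differences.} For $j\geq2$, the tuples $g_1$ and $g_j$ are independent. So $(\pi_1,\pi_j)$ maps $W$ onto $W_1\times W_j$, and $\pi_1$ maps $(\ker\pi_j)^0$ onto $W_1$.

Choose $w$ generic in $W$ and $h_j$ generic in $(\ker\pi_j)^0$ for $j\geq2$, all independent. Take the alternating sum of \eqref{E:fe} over the points $w+\sum_{j\in S}h_j$, for $S\subseteq\{2,\dots,n\}$. Each $\alpha_j$ with $j\geq2$ cancels, which leaves
\[\Delta_{\pi_1h_2}\cdots\Delta_{\pi_1h_n}\alpha_1(\pi_1w)=0.\]
The elements $\pi_1w,\pi_1h_2,\dots,\pi_1h_n$ are independent generics of $W_1$. By equivariance, the identity holds for all independent generics. Lemma \ref{L:poly} shows that $\alpha_1$ is constant, so $\sigma\chi_1=\chi_1$ for all $\sigma$.

Choose $\sigma$ with $\sigma c_1$ independent from $c_1$. Then $\chi_1$ factors through both $H_{c_1}$ and $H_{\sigma c_1}$. Lemma \ref{L:two} gives $\chi_1=0$, a contradiction.
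\end{proof}

\begin{proposition}\label{P:generation}
$\sM$ is generated by its definable curves and the $f$-preimages of the definable subsets of powers of $N$.
\end{proposition}
\begin{proof}
Let $\tau$ be a permutation of $X(\KK)$ that fixes $X(K)$ and preserves all these sets. By Fact \ref{F:basic}(1), it suffices to show that $\tau\in\Aut(\sM^*)$. By Fact \ref{F:basic}(2), after composing with an automorphism we may assume $f\circ\tau=f$.

Let $c$ be a block. Choose $e$ from $N^*\cap\acl(c)$ with $\tp(c/e)\vdash\tp(c/N^*)$, and choose a tuple $d$ with $f(d)=e$. The tuple $(c,d)$ has dimension one, so $\tau$ preserves its type. Since $f(\tau d)=e$, the tuples $c$ and $\tau c$ have the same type over $e$, and hence over $N^*$. Thus $\tau|_c\in H_c$.

Every finite set of generic points lies in a union of pairwise independent blocks. By Lemma \ref{L:many}, $\tau$ agrees on each finite set with an element of $H$. So $\tau$ is an automorphism.
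\end{proof}

We now show that any compatible choice of curves is allowed.

\begin{proposition}\label{P:converse}
Let $\sM$ be as in Theorem \ref{T:locmod}{\rm (2)}. Then the image of $\sM$ under $f$ is $\sN$. In particular, $\sM$ is non-trivial and locally modular.
\end{proposition}
\begin{proof}
By Fact \ref{F:basic}(1), it suffices to lift each $\sigma\in\Aut(\sN^*)$ to an automorphism of $\sM^*$.

Let $D$ be an interalgebraicity class of generics of $\sN^*$. By Lemma \ref{L:module}, each finite tuple from $D$ is a non-constant point of an irreducible $\sN$-definable curve. Therefore $\sigma|_D$ preserves types over $K$ in the field. It extends to a $K$-isomorphism between the algebraic closures of $K(D)$ and $K(\sigma D)$, which gives a bijection $f^{-1}(D)\to f^{-1}(\sigma D)$ lifting $\sigma|_D$.

These bijections, for all $D$, together with the identity on $X(K)$, form a permutation $\tau$ that lifts $\sigma$. So $\tau$ preserves $f^*\sN$. If $C\in\mathcal C$, then $f(C)$ is an $\sN$-definable curve. Hence the non-constant coordinates of any point of $C$ lie in a single set $f^{-1}(D)$, and $\tau$ preserves $C$.
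\end{proof}

\section{Binary Functions and Groups}

The characteristic and the curve $X$ are again arbitrary. In Sections 5 and 6, we fix a definable $p$-rational map $P:X^2\dashrightarrow X$ that depends on both variables. For all but finitely many $b$, the map $P_b=P(\cdot,b)$ is a non-constant definable $p$-morphism. Each $p$-morphism equals $P_b$ for only finitely many $b$.

\begin{definition}
$P$ has the \textbf{factor property} if there is a non-constant $p$-morphism $T:X\to X$ that factors as $T=U_b\circ P_b$ for infinitely many $b$.
\end{definition}

\begin{proposition}\label{P:group}
Suppose $P$ has the factor property. Then there is a connected algebraic subgroup $G\leq\Aut(X)$ of positive dimension such that the graphs of its elements form, up to finite sets, a definable family.

If $\dim G=1$, then $G$ acts simply transitively on a cofinite subset of $X$, and the resulting group law on that subset is definable.
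\end{proposition}
\begin{proof}
For a non-constant $p$-morphism $h$, the set $E(h)=\{(x,x'):h(x)=h(x')\}$ is closed and of pure dimension one. If $T=U_b\circ P_b$, then $E(P_b)$ is a union of irreducible components of $E(T)$. So $E(P_b)$ takes the same value for infinitely many $b$, and hence for all $b$ in a cofinite set $I$. Shrinking $I$, we may assume that $\deg P_b$ is also constant on $I$.

Fix $b_0\in I$. For $b\in I$ there is a unique bijection $\theta_b$ with $P_b=\theta_b\circ P_{b_0}$. It is a $p$-morphism of degree one, so it lies in $\Aut(X)$. The set $\Theta=\{\theta_b:b\in I\}$ is infinite. So $X$ has genus at most one, and $\Theta$ is a constructible curve in the algebraic group $\Aut(X)$.

Shrink $I$ so that $\Theta$ is irreducible, and then choose $b_0\in I$ again, which only translates $\Theta$. Now $\Theta$ is irreducible and contains the identity. By \cite[\S7.5]{Hum}, it generates a closed connected group $G$, which is a product of finitely many copies of $\Theta$ and $\Theta^{-1}$. The graph of $\theta_b$ is $\{(P_{b_0}(x),P_b(x)):x\in X\}$. This proves the first claim.

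Suppose $\dim G=1$. Then $G$ is commutative and acts faithfully, so it acts simply transitively on its cofinite orbit. Identify $G$ with this orbit, taking as origin $P_{b_0}(a)$ for a general point $a$. Then
\[P(x,y)=P(x,b_0)+P(a,y)\]
as $p$-rational maps. Both summands are definable non-constant $p$-morphisms. So $+$ agrees with a definable function $*$ on a dense open subset of $G^2$.

For $x,y,z$ outside a finite set, we have $x+y=z$ if and only if $x*(y*w)=z*w$ for all but finitely many $w$. Translations are definable, and finitely many translates of this relation cover the graph of $+$. So the graph of $+$ is definable.
\end{proof}

\begin{proposition}\label{P:lm}
Suppose $\sM$ is locally modular. Then $\sM$ defines the law of a connected algebraic group on a cofinite subset of $X$. For any such definable group $G$, every non-constant definable $p$-rational map is affine, with definable coefficients.
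\end{proposition}
\begin{proof}
The graphs of the maps $P_a\circ P_b$ form a definable family with two parameters. Distinct graphs have finite intersection. By local modularity, some $T$ equals $P_a\circ P_b$ for infinitely many pairs $(a,b)$. Since $P_b$ is surjective, $T$ and $b$ determine $P_a$, and so they leave finitely many choices for $a$. Thus infinitely many $b$ occur, and $P$ has the factor property.

The group in Proposition \ref{P:group} has dimension one, again by local modularity. This gives the group law.

By Fact \ref{F:HP}, the graph of a definable function $G^n\to G$ agrees, outside a set of smaller dimension, with a coset of a definable subgroup of $G^{n+1}$. This coset projects generically bijectively, hence bijectively, onto $G^n$. So it is the graph of a definable affine map.
\end{proof}

\section{The Non-Locally Modular Case}

Suppose that $\sM$ is neither locally modular nor full. Let $\mathsf F$ be the field given by Fact \ref{F:field}. It is in definable finite correspondence with $X$. Coding finite sets by symmetric functions, we get a definable finite-to-one map $f:X\to\mathsf F^r$ for some $r$.

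Choose $f$ and $r$ so that the size $k$ of a general fiber is minimal. For any definable $g:X\to\mathsf F^s$, minimality applied to $(f,g)$ shows that
\begin{equation}\label{E:min}
g\text{ is constant on all but finitely many fibers of }f.
\end{equation}

After changing finitely many values, we may view $f$ as a $p$-morphism onto a smooth projective curve. All constructible sets pull back under $f$ to definable sets. Since $\sM$ is not full, $k>1$. Write $[x]=f^{-1}(f(x))$.

The next lemma is a several-variable version of the fiber lemmas in \cite[Section 7]{CT}.

\begin{lemma}\label{L:fibers}
Let $\Phi(\bar x,y)$ be a definable $p$-rational map $X^n\dashrightarrow X$ that depends on $y$. If $\Phi$ is regular at every point of $\{\bar x\}\times[y]$, then
\[\Phi(\{\bar x\}\times[y])=[\Phi(\bar x,y)].\]
\end{lemma}
\begin{proof}
First let $n=1$ and let $y$ be general. Applying \eqref{E:min} to $f\circ\Phi$ gives $\Phi([y])\subseteq[\Phi(y)]$. Now apply \eqref{E:min} to the map sending $z$ to a code for the finite set $f(\Phi^{-1}(z))$. It shows that every $z\in[\Phi(y)]$ has a preimage in $[y]$. So equality holds.

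For arbitrary $n$, apply this to $\Phi(\bar x,\cdot)$ for general $\bar x$. The equality then holds on a dense constructible subset of $X^n$, and so it holds at the generic point.

Let $L$ be an algebraic closure of the function field of $X^n$. Choose a place of $L$ over $K$, with residue field $K$, that sends the generic point to the given point $(\bar x,y)$. The induced specialization $X(L)\to X(K)$ commutes with $\Phi$ at regular points. It maps each fiber of $f$ onto a fiber of $f$, because $f$ is finite and flat up to a power of Frobenius. Specializing the equality at the generic point gives the lemma.
\end{proof}

\begin{proposition}\label{P:nlm}
$\sM$ defines the law of a connected algebraic group on a cofinite subset of $X$.
\end{proposition}
\begin{proof}
The maps $(x,y)\mapsto(P(x,y),x)$ and $(z,c)\mapsto(z,P(z,c))$ are dominant. So we can choose points $x_0,y_0,c$, and put $z_0=P(x_0,y_0)$, in such a way that:
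\begin{itemize}
\item $P$ is regular on $[x_0]\times[y_0]$, and $[x_0]$ has $k$ elements;
\item $P_c$ is a non-constant definable $p$-morphism with $P_c(z_0)=x_0$.
\end{itemize}

Let $y\in[y_0]$. Lemma \ref{L:fibers}, applied in each variable, gives $P(x_0,y)\in[z_0]$ and then $P([x_0]\times\{y\})=[z_0]$. It also gives $P_c([z_0])=[x_0]$. So the map $Q=P_c\circ P$ is regular on $[x_0]\times[y_0]$, and $Q(\cdot,y)$ permutes $[x_0]$ for each $y\in[y_0]$.

Let $T(x,y)$ be the $k!$-fold iterate of $Q(\cdot,y)$, evaluated at $x$. It is a definable $p$-rational map, it is regular on $[x_0]\times[y_0]$, and
\[T(\{x_0\}\times[y_0])=\{x_0\}\neq[x_0].\]
By Lemma \ref{L:fibers}, $T$ does not depend on $y$. So $T$ is a non-constant $p$-morphism with
\[T=(P_c\circ P_b)^{k!}\]
for all but finitely many $b$. Thus $P$ has the factor property.

Let $G$ be given by Proposition \ref{P:group}. If $\dim G\geq2$, then $X=\PP^1$ and $G$ contains a Borel subgroup of $\mathrm{PGL}_2(K)$. That subgroup is $2$-transitive on a cofinite set. But its elements map fibers of $f$ to fibers of $f$ by Lemma \ref{L:fibers}, which is impossible because $1<k<\infty$. So $\dim G=1$.
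\end{proof}

\begin{proposition}\label{P:affine}
Let $G$ be the group of Proposition \ref{P:nlm}. Then $p>0$, $G\cong\Ga$, and the fibers of $f$ in $G$ are the cosets of a subgroup $A$ of order $k$. Every non-constant definable $p$-rational map is affine, with definable coefficients.
\end{proposition}
\begin{proof}
Put $A=[0]$. Lemma \ref{L:fibers} gives $[x]=A+x$ for all $x\in G$. The points of $X$ outside $G$ are fixed by translations, so none of them lies in $A$. Thus $A$ is a subgroup of order $k$.

Multiplication by $k$ is definable and is constant on these fibers. By Lemma \ref{L:fibers} it is constant. So $G$ has finite exponent, which forces $p>0$ and $G\cong\Ga$.

Let $\Phi:G^n\dashrightarrow G$ be definable, and let $\bar a\in A^n$. Applying Lemma \ref{L:fibers} one variable at a time, we see that $\Phi(\bar x+\bar a)-\Phi(\bar x)$ generically takes values in $A$. So it is constant in $\bar x$.

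It follows that for each $\bar y\in G^n$, the definable map $\bar x\mapsto\Phi(\bar x+\bar y)-\Phi(\bar x)$ is invariant under $A^n$. By Lemma \ref{L:fibers}, it depends on no variable. Call its value $\varphi(\bar y)$. Then $\varphi$ is a definable homomorphism, and $\Phi-\varphi$ is constant.
\end{proof}

It remains to list the structures that occur. Identify $G$ with $(K,+)$. We may replace $f$ by the additive polynomial $f_A(x)=\prod_{a\in A}(x-a)$, which has the same fibers.

\begin{definition}\label{D:AB}
Let $p>0$, and let $A\leq(K,+)$ be finite. Fix a basis $\lambda_1,\dots,\lambda_r$ of $\Hom(A,\FF_p)$, and put $A_0=\{\bar a\in A^r:\sum\lambda_i(a_i)=0\}$. For a connected closed subgroup $B\leq\Ga^r$, let $\sM(A,B)$ be generated by $+$, by $f_A^*(K;+,\times)$, and by the relations
\[\{(\bar x,y):\bar x\in B+A_0,\ \psi(\bar x)=f_A(y)\},\]
where $\psi$ ranges over the polynomials invariant under translation by $A_0$.
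\end{definition}

\begin{proposition}\label{P:AB}
Every reduct $\sM$ of $K$ that expands both $(K;+)$ and $f_A^*(K;+,\times)$ is definably equivalent to $\sM(A,B)$ for a unique $B$. It is full if and only if $B=\Ga^r$.
\end{proposition}
\begin{proof}
Let $H$ be the group of $\tau\in\Aut(\sM^*)$ with $f_A\circ\tau=f_A$. Each automorphism of $\sM^*$ induces an element of $\Aut(\KK/K)$ on the image of $f_A$. So $\Aut(\sM^*)=H\cdot\Aut(\KK/K)$, and $H$ determines $\sM$.

The elements of $H$ have the form $x\mapsto x+\eta(x)$ with $\eta\in\Hom(\KK/K,A)$. This identifies $H$ with a closed subgroup of the compact group $\Hom(\KK/K,A)$. The latter is dual to $(\KK/K)^r$ under the pairing $\sum\lambda_i(\eta(x_i))$. So $H$ is determined by its annihilator $H^\perp\leq\KK^r$, which contains $K^r$ and is invariant under $\Aut(\KK/K)$.

Let $\bar x\in H^\perp$ have locus $V$ over $K$, and let $B_V$ be the connected closed group generated by $V-V$. All generic points of $V$ lie in $H^\perp$. A generic point of $B_V$ is a sum of differences of these, and every point of $B_V(\KK)$ is a difference of two generic points. So $B_V(\KK)\subseteq H^\perp$, and $\bar x\in B_V(\KK)+K^r$. Taking $B$ to be the sum of all the $B_V$, we get
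\[H^\perp=B(\KK)+K^r.\]
This equation determines $B$. Also $H$ is trivial exactly when $B=\Ga^r$.

Finally, the polynomials $\psi$ separate the cosets of $A_0$. So $x\mapsto x+\eta(x)$ preserves the relations of $\sM(A,B)$ if and only if $(\eta(x_i))_i\in A_0$ for all $\bar x\in B(\KK)$. This says that $\eta$ annihilates $B(\KK)$. Hence $\sM(A,B)$ has the same group $H$ as $\sM$.
\end{proof}

\section{Relations of High Arity}

We now prove Theorem \ref{T:arity}. Let $p=0$ and $n\geq1$. For $j\in\{0,\dots,n\}$ and $S\subseteq\{0,\dots,n\}$, put
\[u_j(s)=\frac{s-2j}{s-2j-1},\qquad u_S=\prod_{j\in S}u_j.\]
Let $\rho_n$ be the set of tuples $(x_S)_S$ for which there are $w\neq0$ and $s\notin\{0,1,\dots,2n+1\}$ with
\[x_S^2=w\,u_S(s)\ \text{ for all }S,\qquad \prod_Sx_S=w^{2^n}\prod_ju_j(s)^{2^{n-1}}.\]
The first equations determine $w$ and $s$ from the tuple, and they imply the last equation up to sign. Define
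\[\sM_n=(K;\ x^2+y^2=z^2,\ x^2y^2=z^2,\ \rho_n).\]
The first two relations form a well-known non-full reduct (see \cite{Martin}, \cite{CH}). They interpret a field, so $\sM_n$ is not locally modular.

Call $\varepsilon:\KK\to\{\pm1\}$ a \textbf{sign function} if $\varepsilon(-x)=\varepsilon(x)$ for all $x$, and $\varepsilon=1$ on $K$. Then $\tau_\varepsilon(x)=\varepsilon(x)x$ is a permutation of $\KK$ that preserves the first two relations. It preserves $\rho_n$ if and only if $\prod_S\varepsilon(x_S)=1$ at every point of $\rho_n(\KK)$. Below, all valuations of $\KK$ are trivial on $K$.

\begin{lemma}\label{L:valuations}
Let $v_1,\dots,v_n$ be valuations of $\KK$. Let $\varepsilon$ be a sign function whose value at $x\neq0$ depends only on $(v_1(x),\dots,v_n(x))$. Then $\tau_\varepsilon\in\Aut(\sM_n^*)$.
\end{lemma}
\begin{proof}
Take a point of $\rho_n(\KK)$, with parameters $w$ and $s$, and let $v$ be a valuation. If $v(s)<0$, then $v(u_j(s))=0$ for all $j$. If $v(s)\geq0$, then at most one of $s,s-1,\dots,s-2n-1$ has non-zero valuation. In both cases, $v(u_j(s))\neq0$ for at most one $j$.

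There are $n+1$ indices and only $n$ valuations. So for some $j$ we have $v_i(u_j(s))=0$ for every $i$. Then $\varepsilon(x_S)=\varepsilon(x_{S\cup\{j\}})$ whenever $j\notin S$, and the signs cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:arity}]
Choose $w,s\in\KK$ algebraically independent over $K$. Let $L$ be the algebraic closure of $K(w)$, and let $v$ be a valuation with $v(w)>0$. Define a sign function by
\[\varepsilon(x)=-1\quad\text{if and only if}\quad x\in L^\times\text{ and }v(x)>0,\]
and put $\tau=\tau_\varepsilon$. By Fact \ref{F:basic}(1), it suffices to prove the following three statements.

\emph{The map $\tau$ preserves every definable curve.} The coordinates of a point of a curve lie in an algebraically closed field $L'$ of transcendence degree at most one over $K$. If $L'\neq L$, then $L'\cap L=K$, and $\tau$ is the identity on $L'$. On $L$, the map $\tau$ agrees with the automorphism from Lemma \ref{L:valuations} that changes the sign of each $x$ with $v(x)>0$.

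\emph{The map $\tau$ preserves every definable $n$-ary relation.} Let $x_1,\dots,x_n\in\KK$. Zero coordinates play no role, so assume they are all non-zero, and put $x_0=1$. If $x_i/x_j\notin K$, some valuation separates $x_i$ from $x_j$. Choose such valuations one at a time, each separating a pair not yet separated. Each step refines a partition of $n+1$ points, so at most $n$ valuations separate all these pairs.

The function $\varepsilon$ is constant on cosets of $K^\times$. So on $\{x_0,\dots,x_n\}$ it agrees with a sign function that depends only on these valuations. By Lemma \ref{L:valuations}, $\tau$ agrees with an automorphism on $x_1,\dots,x_n$.

\emph{The map $\tau$ does not preserve $\rho_n$.} Take a point of $\rho_n(\KK)$ with parameters $w$ and $s$. Then $x_\emptyset^2=w$, so $\varepsilon(x_\emptyset)=-1$. For $S\neq\emptyset$, the function $u_S$ is non-constant, so $x_S\notin L$ and $\varepsilon(x_S)=1$. Hence $\prod_S\varepsilon(x_S)=-1$.
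\end{proof}

\section{Proofs of the Main Theorems}

Theorem \ref{T:locmod} is the combination of Proposition \ref{P:trivial}, Lemma \ref{L:quotient}, and Propositions \ref{P:generation} and \ref{P:converse}.

\begin{proof}[Proof of Theorem \ref{T:binary}]
If $\sM$ is locally modular, Proposition \ref{P:lm} gives $G$ and shows that definable functions are generically affine. If $G$ is divisible, Lemma \ref{L:module} gives (a). Otherwise $p>0$ and $G\cong\Ga$, and Fact \ref{F:HP} gives (b).

If $\sM$ is not locally modular, Propositions \ref{P:nlm}, \ref{P:affine} and \ref{P:AB} give the first claim and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rational}]
If (i) holds, then $\sM$ is generated by curves. So it is trivial by Proposition \ref{P:trivial}, and in particular it is not full. Assume from now on that (i) fails. Specializing variables, we get a definable binary function that depends on both variables.

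Suppose $\sM$ is not full. Theorem \ref{T:binary} gives a group $G$ on a cofinite subset of $\PP^1$. Some M\"obius transformation $\mu$ carries it to $\Ga$ or $\Gm$, and then every non-constant $P^\mu$ is affine. Since $P^\mu$ is a rational function, its coefficients are additive polynomials in the first case and integer powers in the second. So (ii) or (iii) holds.

Conversely, suppose (ii) or (iii) holds. Let $G$ be $\Ga$ or $\Gm$ accordingly, let $R$ be the ring generated by the coefficients, and put $\sN=\mu^*(G;+,R)$. We first check that the graph of each $P$, with its exact domain, is definable in $\sN$.

In case (ii), $P^\mu$ is regular at a point of $(\PP^1)^n$ unless two of its non-zero terms $\varphi_i(x_i)$ are infinite there. In case (iii), it is regular unless one factor $x_i^{n_i}$ is zero there and another is infinite. At a regular point where some variable occurring in $P^\mu$ lies outside $G$, the value is $0$ or $\infty$. Which value it takes is determined by the coordinates that lie outside $G$. The domain of $P$ consists of the points of $K^n$ where it is regular with finite value. So the graph of $P$ is definable in $\sN$.

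Thus $\sM$ is a reduct of $\sN$. It is therefore locally modular, and (iv) fails. By Proposition \ref{P:lm}, $\sM$ defines a group law $\oplus$ on a cofinite set, and we may take its identity $e$ to be a general point. Applying the same proposition to $\sN$, we see that $\oplus$ is affine for $G$. The identities $x\oplus e=e\oplus x=x$ then force $x\oplus y=x+y-e$.

So $\sM$ defines the law of $G$, and hence it defines the coefficients of each $P^\mu$. Therefore $\sM$ is definably equivalent to $\sN$. The argument also shows that $\sM$ determines the group, up to the choice of origin. In particular, (ii) and (iii) exclude each other.
\end{proof}

In case (ii) with $p=0$, quantifier elimination for vector spaces shows that $\sM$ determines the field generated by $R$. For $p>0$, let $S$ be the ring of twisted Laurent polynomials over $K$ in the Frobenius map. This is the ring of constructible endomorphisms of $\Ga$. It is a left and right principal ideal domain, and we let $D$ be its division ring of fractions. The following criterion has the shape of the zigzag lemma for dominions of rings \cite{Isbell}.

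\begin{proposition}\label{P:zigzag}
Let $R$ be a subring of $S$. An element $s\in S$ is definable in $(K;+,R)$ if and only if $s=uCw$, where $C$ is a matrix over $R$, $u$ is a row over $S$, $w$ is a column over $D$, and both $uC$ and $Cw$ have entries in $R$.
\end{proposition}
\begin{proof}
Suppose $s=uCw$ as stated, and put $b=Cw$. Write $w=w'q^{-1}$ with $w'$ over $S$ and $0\neq q\in S$. Since $q$ is surjective, the system $C\bar z=bx$ has a solution for every $x\in K$. Every solution satisfies $(uC)\bar z=sx$. So $s$ is definable.

Conversely, suppose $s$ is definable. Let $W$ be the least positive-primitive definable subgroup of $K^2$ containing its graph. A generic point of the graph and its translate by an element of $W$ lie in the same cosets of positive-primitive definable groups. By quantifier elimination for modules \cite{Prest}, the graph therefore equals $W$. So there are $C$ and $b$ over $R$ such that $y=sx$ if and only if $C\bar z=bx$ has a solution with $z_1=y$.

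This system is solvable for every $x$. So every row over $S$ that annihilates $C$ also annihilates $b$, and hence $b=Cw$ for a column $w$ over $D$.

The form $z_1-sx$ vanishes on all solutions of $C\bar z-bx=0$. We claim that it is a left $S$-linear combination of these equations. By diagonalization over $S$, this reduces to the fact that $\ker q\subseteq\ker q'$ implies $q'\in Sq$. So there is a row $u$ over $S$ with $uC=(1,0,\dots,0)$ and $s=ub=uCw$.
\end{proof}

\begin{remark}
The relations $\rho_n$ have unbounded arity, but they all have dimension two. We do not know whether every reduct in characteristic zero is generated by its definable sets of dimension at most two, or of any fixed dimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Castle} B. Castle, \emph{Zilber's restricted trichotomy in characteristic zero}, J. Amer. Math. Soc. \textbf{37} (2024), no.~4.

\bibitem{CH} B. Castle and A. Hasson, \emph{Very ampleness in strongly minimal sets}, Model Theory \textbf{3} (2024), 213--258.

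\bibitem{CHY} B. Castle, A. Hasson and J. Ye, \emph{Zilber's trichotomy in Hausdorff geometric structures}, arXiv:2405.02209.

\bibitem{CT} B. Castle and C.-M. Tran, \emph{Model theory of complex numbers with polynomial functions}, arXiv:2308.01632.

\bibitem{ChHr} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2997--3071.

\bibitem{vdD} L. van den Dries, \emph{Weil's group chunk theorem: a topological setting}, Illinois J. Math. \textbf{34} (1990), 127--139.

\bibitem{HS} A. Hasson and D. Sustretov, \emph{Incidence systems on Cartesian powers of algebraic curves}, arXiv:1702.05554.

\bibitem{Hr} E. Hrushovski, \emph{Locally modular regular types}, Classification Theory (Chicago, 1985), Lecture Notes in Math. 1292, Springer, 1987.

\bibitem{HP} E. Hrushovski and A. Pillay, \emph{Weakly normal groups}, Logic Colloquium '85, North-Holland, 1987.

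\bibitem{Hum} J. E. Humphreys, \emph{Linear Algebraic Groups}, Springer, 1975.

\bibitem{Isbell} J. R. Isbell, \emph{Epimorphisms and dominions IV}, J. London Math. Soc. (2) \textbf{1} (1969), 265--273.

\bibitem{Las} M. C. Laskowski, \emph{Mutually algebraic structures and expansions by predicates}, J. Symbolic Logic \textbf{78} (2013), 185--194.

\bibitem{Loveys} J. Loveys, \emph{Linear reducts of the complex field}, Notre Dame J. Formal Logic \textbf{45} (2004), 161--190.

\bibitem{MP} D. Marker and A. Pillay, \emph{Reducts of $(\mathbf C,+,\cdot)$ which contain $+$}, J. Symbolic Logic \textbf{55} (1990), 1243--1251.

\bibitem{Martin} G. A. Martin, \emph{Definability in reducts of algebraically closed fields}, J. Symbolic Logic \textbf{53} (1988), 188--199.

\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{Prest} M. Prest, \emph{Model Theory and Modules}, Cambridge University Press, 1988.

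\bibitem{Rab} E. D. Rabinovich, \emph{Definability of a field in sufficiently rich incidence systems}, QMW Maths Notes 14, 1993.

\end{thebibliography}

\end{document}
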